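\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\Inv}{\mathfrak I}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ind}{\operatorname{ind}_+}

\begin{document}

\title[An index proof of a Balian--Low type theorem]
{A Fredholm index proof of the Balian--Low theorem for Gabor Riesz sequences}
\author{Claude}
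\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a window in the Feichtinger algebra generate a Gabor Riesz sequence over a lattice
$\La\subset\R^2$. Caragea, Lee, Philipp, and Voigtlaender showed that the closed span of this
sequence is invariant under no time-frequency shift outside $\La$. We give a short proof of their
theorem which treats all lattices at once and needs no duality theory, no Zak transform, and no
structure theory of the irrational rotation algebra. It rests on the additivity and continuity
of the Fredholm index. With one further estimate, the argument also covers windows $g$ with
$g,\widehat g\in H^1(\R)$, a case which those authors left open.
\end{abstract}

\subjclass[2020]{Primary: 42C15. Secondary: 47A53.}
\keywords{Gabor systems; Riesz sequences; Time-frequency shift invariance; Balian--Low theorem;
Feichtinger algebra; Fredholm index.}

\maketitle

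\section{Introduction}

Good time-frequency localization of a window $g$ is incompatible with the Gabor system
$(g,\La)$ being a Riesz basis for $L^2(\R)$. The Amalgam Balian--Low theorem \cite{BHW} shows this
for windows in the \emph{Feichtinger algebra} $S_0(\R)$. The classical Balian--Low theorem
\cite{Daubechies} shows it for windows in $\HH^1$, the space of those $g$ for which both $g$ and
$\widehat g$ lie in the Sobolev space $H^1(\R)$.

Such windows can still generate Riesz bases for proper subspaces, and the obstruction then takes the
form of a lack of symmetry. Cabrelli, Molter, and Pfander \cite{CMP} proved that if $g\in S_0(\R)$
generates a Riesz sequence over a lattice $\La$ of rational density, then its closed span
$\calG(g,\La)$ is preserved only by the time-frequency shifts from $\La$. The corresponding result
for $\HH^1$ is due to Caragea, Lee, Pfander, and Philipp \cite{CLPP}. Both papers depend on the Zak
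transform, and hence on the rationality of the density. For $S_0(\R)$, this restriction was removed
by Caragea, Lee, Philipp, and Voigtlaender.

\begin{thm}[{\cite[Theorem~1.1]{CLPV}}]\label{thm:main}
Let $\La\subset\R^2$ be a lattice, let $g\in S_0(\R)$, and suppose that $(g,\La)$ is a Riesz
sequence. If $T_aM_b\,\calG(g,\La)\subset\calG(g,\La)$, then $(a,b)\in\La$.
\end{thm}

The only earlier proof that we know of is the one in \cite{CLPV}. It takes the rational case from
\cite{CMP}. In the irrational case, it first shows that the invariant shifts form a lattice. It then
uses Ron--Shen duality, Janssen's representation, and the $S_0$-regularity of the dual window to
construct an idempotent in the irrational rotation algebra. A contradiction comes from the deep
theorem on the traces of projections in that algebra \cite{PV,Rieffel}.

The purpose of this note is to prove Theorem~\ref{thm:main} directly, with none of these ingredients
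and without assuming any version of the Balian--Low theorem. Apart from two textbook facts about
$S_0(\R)$, we need only the basic properties of the Fredholm index.

The idea is as follows. We may assume that $\La=\alpha\Z\times\Z$. For $w\in\R^2$, let $A_w$ be the
matrix obtained by sampling the $\alpha\Z$-translates of the time-frequency shifted window
$\pi(w)g$ at the integers. If $\pi(z)$ preserves $\calG(g,\La)$, then $A_{w+z}$ and $A_w$ have the
same range, so they differ by an invertible operator on $\ell^2(\Z)$. The compression of this
operator to $\ell^2(\N_0)$ has a Fredholm index $m(z)$, which by continuity does not depend on $w$.
The function $m$ is additive, and its values on $\La$ force $m(a,b)=-a/\alpha$. Since an index is an
integer, we get $a\in\alpha\Z$. The other coordinate is handled by symmetry.

Whether Theorem~\ref{thm:main} holds for $\HH^1$ was asked, and left open, in \cite{CLPV}. Only one
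step of our proof has to be changed to answer this question.

\begin{thm}\label{thm:H1}
Theorem~\ref{thm:main} remains true if $S_0(\R)$ is replaced by $\HH^1$.
\end{thm}

Let us say where the ingredients come from. The closest earlier argument is that of \cite{CMP}. There, an
invariant shift gives rise to a finite transition matrix in the Zak domain, and the winding numbers
of its determinant yield a divisibility relation. We keep this scheme, but use infinite transition
matrices, for which an index replaces the winding number. The matrices $A_w$ are the pre-Gramians of
Ron and Shen \cite{RonShen}; the little that we need about them is proved below. The index is the
\emph{plus-index} of Rabinovich, Roch, and Roe \cite{RRR}, see also \cite{LindnerStrang}. In physics
it appears as Kitaev's \emph{flow} \cite[Appendix~C]{Kitaev}, and our argument is modeled on the
quantization of charge transport in a Thouless pump \cite{Thouless}. Fredholm theory has also been
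applied recently to a different problem on Gabor frames \cite{TP}. Finally, the extra step for
$\HH^1$ is an operator analogue of the stability of the degree of VMO maps \cite{BN}, which enters
the Balian--Low theorems of \cite{Gautam,CLPP}.

Section~\ref{sec:prelim} fixes notation and recalls the standard facts that we use.
Section~\ref{sec:fibers} contains two lemmas on the sampling matrices, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:H1} is needed only for Theorem~\ref{thm:H1}.

\section{Preliminaries}\label{sec:prelim}

We write $T_af(t)=f(t-a)$, $M_bf(t)=e^{2\pi ibt}f(t)$, and $\pi(a,b)=T_aM_b$. The product
$\pi(w)\pi(z)$ is a unimodular multiple of $\pi(w+z)$. For $g\in L^2(\R)$ and a lattice
$\La=\Z\la_1+\Z\la_2$, with $\la_1,\la_2$ a basis of $\R^2$, we denote by $(g,\La)$ the family
$(\pi(\la)g)_{\la\in\La}$ and by $\calG(g,\La)$ its closed linear span. The family is a \emph{Riesz
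sequence with bounds} $0<r\le R$ if
\[
  r\|c\|_{\ell^2}\le\Big\|\sum_{\la\in\La}c_\la\,\pi(\la)g\Big\|_{L^2}\le R\|c\|_{\ell^2}
\]
for all finitely supported $c$. In that case $(\pi(w)g,\La)$ is a Riesz sequence with the same
bounds for every $w\in\R^2$, and its closed span is $\pi(w)\calG(g,\La)$.

\subsection{Time-frequency shift invariance}\label{sub:inv}

For $\calG=\calG(g,\La)$, let
\[
  \Inv:=\{z\in\R^2:\pi(z)\calG\subset\calG\}.
\]
This set is closed, contains $\La$, and is stable under addition. It is in fact a group (cf.\
\cite[Proposition~A.1]{CLMP}). Indeed, given $z\in\Inv$, the compactness of $\R^2/\La$ yields
integers $n_i\ge1$ and points $\mu_i\in\La$ with $n_iz-\mu_i\to0$, so that
$-z=\lim_i\,((n_i-1)z-\mu_i)\in\Inv$. Hence $\pi(z)\calG=\calG$ for all $z\in\Inv$.

\subsection{Window classes and symplectic operators}\label{sub:windows}

For $p\in\{1,2\}$, the Wiener amalgam space $W^p=W(C,\ell^p)$ consists of the continuous functions
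$f:\R\to\CC$ with
\[
  \|f\|_{W^p}^p:=\sum_{n\in\Z}\ \sup_{t\in[n,n+1]}|f(t)|^p<\infty .
\]
Clearly $W^1\subset W^2\subset L^2(\R)$, and
\begin{equation}\label{eq:sampling}
  \sum_{k\in\Z}|f(x+k\delta)|^p\le(1+\delta^{-1})\,\|f\|_{W^p}^p,
  \qquad x\in\R,\ \delta>0 .
\end{equation}
Compactly supported functions are dense in $W^p$, and $\|\pi(w)f\|_{W^p}\le2\|f\|_{W^p}$.
Consequently, for each $f\in W^p$ the map $w\mapsto\pi(w)f$ is continuous from $\R^2$ to $W^p$.

The Feichtinger algebra $S_0(\R)$ is the set of $g\in L^2(\R)$ such that
$\langle g,\pi(\cdot)\phi\rangle\in L^1(\R^2)$, where $\phi$ is a Gaussian. We use two facts
about it.
\begin{enumerate}
\item[(S1)] $S_0(\R)\subset W^1$; see \cite[Proposition~12.1.4]{Groechenig}.
\item[(S2)] For each $\Theta\in\R^{2\times2}$ with $\det\Theta=1$, there is a unitary operator
$U_\Theta$ on $L^2(\R)$ that preserves $S_0(\R)$ and is such that $U_\Theta\pi(z)U_\Theta^{-1}$ is a
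unimodular multiple of $\pi(\Theta z)$ for all $z\in\R^2$; see \cite[Section~9.4 and
Proposition~12.1.3]{Groechenig}.
\end{enumerate}

\subsection{The plus-index}\label{sub:index}

Let $(e_k)_{k\in\Z}$ be the standard basis of $\ell^2(\Z)$ and $Q$ the orthogonal projection onto
$\ell^2(\N_0)$. Denote by $\calA$ the set of bounded operators $X$ on $\ell^2(\Z)$ for which
$[Q,X]=QX-XQ$ is compact. This set is closed under sums, products, adjoints, and norm limits. It
also contains the inverse of each of its invertible elements, as $[Q,X^{-1}]=-X^{-1}[Q,X]X^{-1}$.

Let $X_+$ be the operator $QX$ restricted to $\ell^2(\N_0)$. For $X,Y\in\calA$, the difference
$(XY)_+-X_+Y_+$ is compact, because $QX(I-Q)=[Q,X](I-Q)$ is. So if $X\in\calA$ is invertible, then
$X_+$ is invertible modulo compact operators, that is, Fredholm, and we set
\[
  \ind X:=\dim\ker X_+-\codim\ran X_+\in\Z .
\]
The Fredholm index is additive under products, unchanged by compact perturbations, and locally
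constant in the operator norm \cite[Chapter~XI]{Conway}. Therefore, on the invertible elements
of $\calA$:
\begin{enumerate}
\item[(I1)] $\ind(XY)=\ind X+\ind Y$;
\item[(I2)] $\ind$ is locally constant in the operator norm;
\item[(I3)] $\ind X=0$ if $X$ commutes with $Q$, and $\ind V=-1$ for the shift $Ve_k=e_{k+1}$.
\end{enumerate}
Here (I3) holds because $X_+$ is then invertible, while $V_+$ is the unilateral shift.

\section{Time-frequency shift invariance: Sampling matrices}\label{sec:fibers}

In this section, $\La=\alpha\Z\times\Z$ with an arbitrary $\alpha>0$. To $f\in W^2$ we associate the
matrix
\[
  A(f):=\big(f(j-k\alpha)\big)_{j,k\in\Z},
\]
whose $k$-th column is $(T_{k\alpha}f)|_\Z$. By \eqref{eq:sampling}, each row and each column lies
in $\ell^2(\Z)$ and depends continuously on $f\in W^2$.

\begin{lem}\label{lem:local}
The map $f\mapsto A(f)$ is bounded and linear from $W^1$ into $\calA$.
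\end{lem}

\begin{proof}
By \eqref{eq:sampling}, the absolute row and column sums of $A(f)$ are at most a constant times
$\|f\|_{W^1}$. Schur's test gives the same kind of bound for the operator norm. Let $J$ be the set of
pairs $(j,k)\in\Z^2$ with exactly one negative coordinate. The matrix $[Q,A(f)]$ has the entries
$\pm f(j-k\alpha)$ on $J$ and vanishes off $J$, and
\begin{equation}\label{eq:J}
  |j-k\alpha|=|j|+\alpha|k|\qquad\text{for }(j,k)\in J .
\end{equation}
Thus $[Q,A(f)]$ has finite rank if $f$ has compact support. By density, it is compact for all
$f\in W^1$.
\end{proof}

The second lemma says that the range of $A(f)$ depends only on the Gabor space, and not on the
choice of the generator.

\begin{lem}\label{lem:range}
Let $f\in W^2$, and let $(f,\La)$ be a Riesz sequence with bounds $r,R$.
\begin{enumerate}
\item[(a)] $A(f)$ acts boundedly on $\ell^2(\Z)$, and $r\|c\|\le\|A(f)c\|\le R\|c\|$ for all $c$.
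\item[(b)] If $h\in W^2\cap\calG(f,\La)$, then every column of $A(h)$ lies in $\ran A(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in L^2(\R)$, put $u[x]:=(u(x+j))_{j\in\Z}$, so that
$\|u\|_{L^2}^2=\int_0^1\|u[x]\|^2\,dx$. Let $G_x:=A(T_{-x}f)$. The rows and columns of $G_x$ depend
continuously on $x$, and
\begin{equation}\label{eq:fiber}
  (M_lT_{k\alpha}f)[x]=e^{2\pi ilx}\,G_xe_k,\qquad k,l\in\Z .
\end{equation}

(a) Let $c$ be finitely supported, and let $p(x)=\sum_lp_le^{2\pi ilx}$ be a trigonometric
polynomial. For $u=\sum_{k,l}c_kp_lM_lT_{k\alpha}f$ we have $u[x]=p(x)G_xc$, so the Riesz bounds read
\[
  r^2\|c\|^2\int_0^1|p(x)|^2\,dx\le\int_0^1|p(x)|^2\,\|G_xc\|^2\,dx
  \le R^2\|c\|^2\int_0^1|p(x)|^2\,dx .
\]
Trigonometric polynomials are dense in $L^2(0,1)$, and $x\mapsto\|G_xc\|$ is continuous. Hence
$r\|c\|\le\|G_xc\|\le R\|c\|$ for \emph{every} $x\in[0,1]$. This extends to all $c\in\ell^2(\Z)$ and
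shows that each $G_x$ has closed range. The case $x=0$ is (a).

(b) Since $T_{k\alpha}h$ also lies in $W^2\cap\calG(f,\La)$, it suffices to show
$h[0]\in\ran G_0$. Choose $u_n$ in the linear span of $(f,\La)$ with
$\sum_n\|u_n-h\|_{L^2}^2<\infty$. Then $u_n[x]\to h[x]$ for almost every $x\in[0,1]$, and
$u_n[x]\in\ran G_x$ by \eqref{eq:fiber}. So $h[x]\in\ran G_x$ almost everywhere, and we can pick
$x_n\to0$ in $[0,1]$ and $c_n\in\ell^2(\Z)$ with $h[x_n]=G_{x_n}c_n$. The norms
$\|c_n\|\le r^{-1}\|h[x_n]\|$ are bounded by \eqref{eq:sampling}, so we may assume that $c_n\to c$
weakly. Each row of $G_{x_n}$ converges in norm to the corresponding row of $G_0$. Thus
$h(j)=\lim_nh(x_n+j)=(G_0c)_j$ for all $j\in\Z$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first treat one coordinate of a separable lattice.

\begin{prop}\label{prop:one}
Let $g\in W^1$ and $\La=\alpha\Z\times\Z$ with $\alpha>0$, and suppose that $(g,\La)$ is a Riesz
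sequence. Then every $(a,b)\in\Inv$ satisfies $a\in\alpha\Z$.
\end{prop}

\begin{proof}
Write $\calG=\calG(g,\La)$ and $A_w:=A(\pi(w)g)$ for $w\in\R^2$.

\smallskip
\textbf{Step 1.} Let $w\in\R^2$ and $z\in\Inv$. The windows $\pi(w)g$ and $\pi(w+z)g$ generate Riesz
sequences with the same closed span $\pi(w)\calG=\pi(w+z)\calG$. By Lemma~\ref{lem:range}, applied
to each of them, $A_w$ and $A_{w+z}$ are isomorphisms of $\ell^2(\Z)$ onto the same closed
subspace. Hence there is a unique operator $B(w,z)$ on $\ell^2(\Z)$ with
\begin{equation}\label{eq:B}
  A_{w+z}=A_w\,B(w,z).
\end{equation}
It is invertible, and it is given by $B(w,z)=(A_w^*A_w)^{-1}A_w^*A_{w+z}$.

\smallskip
\textbf{Step 2.} By Lemma~\ref{lem:local}, $w\mapsto A_w$ is a norm continuous map into $\calA$. By
the last formula, so is $(w,z)\mapsto B(w,z)$. Therefore (I2) shows that
\begin{equation}\label{eq:locconst}
  B(w,z)\in\calA,\quad\text{and}\quad\ind B(w,z)\text{ is locally constant on }\R^2\times\Inv .
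\end{equation}

\smallskip
\textbf{Step 3.} As $\R^2$ is connected, $m(z):=\ind B(w,z)$ does not depend on $w$, and
$m:\Inv\to\Z$ is continuous. Uniqueness in \eqref{eq:B} gives $B(0,z+z')=B(0,z)B(z,z')$, so by (I1)
\[
  m(z+z')=m(z)+m(z'),\qquad z,z'\in\Inv .
\]
The definition of $A_w$ shows that $A_{(\alpha,0)}e_k=A_0e_{k+1}$ and
$A_{(0,1)}e_k=e^{-2\pi ik\alpha}A_0e_k$. In other words, $B(0,(\alpha,0))$ is the shift $V$, and
$B(0,(0,1))$ is diagonal. By (I3), $m(\alpha,0)=-1$ and $m(0,1)=0$.

Consequently, $\varphi(a,b):=a+\alpha\,m(a,b)$ is a continuous homomorphism $\Inv\to\R$ which
vanishes on $\La$. It is bounded, since $\Inv/\La$ is compact. As $\varphi(nz)=n\varphi(z)$ for all
$n\in\N$, it vanishes identically. That is, $a=-\alpha\,m(a,b)\in\alpha\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\La=\Z\la_1+\Z\la_2$ and $z=s\la_1+t\la_2\in\Inv$ with $s,t\in\R$. The roles of $\la_1$ and
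$\la_2$ can be exchanged, so it is enough to show $s\in\Z$. Replacing $(\la_2,t)$ by $(-\la_2,-t)$
if necessary, we may assume that $\alpha:=\det[\la_1,\la_2]>0$. The matrix $\Theta$ with
$\Theta\la_1=(\alpha,0)$ and $\Theta\la_2=(0,1)$ then has determinant one. By (S1) and (S2), the window
$U_\Theta g$ lies in $W^1$ and generates a Riesz sequence over $\Theta\La=\alpha\Z\times\Z$, whose
closed span $U_\Theta\calG(g,\La)$ is invariant under $\pi(\Theta z)=\pi(s\alpha,t)$.
Proposition~\ref{prop:one} gives $s\in\Z$.
\end{proof}

\begin{rem}
For $\alpha=1$, the $A_w$ are convolution operators whose symbols are slices of the Zak transform of
$g$, and $\ind$ is a winding number, up to sign. In this case the proof above reduces to the familiar
winding number proof of the Amalgam Balian--Low theorem. For irrational $\alpha$ there is no such symbol,
but the index is still defined.
\end{rem}

\section{Windows in \texorpdfstring{$\HH^1$}{H1}}\label{sec:H1}

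Recall that $g\in\HH^1$ if and only if $g$, $g'$, and $t\mapsto tg(t)$ belong to $L^2(\R)$. We always
take the continuous representative of $g$. The operator $U_\Theta$ in (S2) can be chosen as a
product of Fourier transforms, dilations, and multiplications by chirps $e^{i\gamma t^2}$ with
$\gamma\in\R$; see \cite[Section~9.4]{Groechenig}. Each of these preserves $\HH^1$. It therefore
suffices to prove Proposition~\ref{prop:one} for $g\in\HH^1$.

We keep the notation $A_w=A(\pi(w)g)$. We can no longer rely on norm continuity of $A_w$, but the
commutators remain continuous.

\begin{lem}\label{lem:HS}
If $g\in\HH^1$, then $g\in W^2$, the matrices $[Q,A_w]$ are Hilbert--Schmidt, and $w\mapsto[Q,A_w]$
is continuous in the Hilbert--Schmidt norm.
\end{lem}

\begin{proof}
We have
\[
  s_n:=\sup_{[n,n+1]}|g|^2\le\int_n^{n+1}\big(|g|^2+2|g||g'|\big)\,dt .
\]
Since $(1+|t|)g$, $g$, and $g'$ are square integrable, the Cauchy--Schwarz inequality gives
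$\sum_n(1+|n|)s_n<\infty$. In particular, $g\in W^2$.

Fix $N\in\N$, and put $\sigma_n:=\sum_{|i-n|\le N}s_i$. Then $\sum_n(1+|n|)\sigma_n<\infty$, and
$|\pi(w)g|^2\le\sigma_n$ on $[n,n+1)$ whenever $|w|\le N$. If $(j,k)\in J$ and
$j-k\alpha\in[n,n+1)$, then $\alpha|k|\le|n|+1$ by \eqref{eq:J}, and $k$ determines $j$. So there are
at most $1+2(|n|+1)/\alpha$ such pairs, and
\[
  \sum_{(j,k)\in J}\ \sup_{|w|\le N}\big|(\pi(w)g)(j-k\alpha)\big|^2<\infty .
\]
Every entry of $[Q,A_w]$ is continuous in $w$, so dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H1}]
Let $g\in\HH^1$ generate a Riesz sequence over $\alpha\Z\times\Z$ with bounds $r,R$. Step~1 in the
proof of Proposition~\ref{prop:one} uses only $g\in W^2$, and Step~3 uses only Step~1 and
\eqref{eq:locconst}. So it remains to establish \eqref{eq:locconst}. By Lemmas~\ref{lem:range}(a)
and~\ref{lem:HS} we have $A_w\in\calA$, and hence $B=B(w,z)\in\calA$.

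Call a family of operators \emph{tame} if it is uniformly bounded and if both the operators and
their adjoints depend strongly continuously on the parameter. Products of tame families are tame.
Moreover, the product, in either order, of a tame family and a norm continuous family of compact
operators is norm continuous. This follows by approximating a compact operator by operators of
finite rank.

The family $A_w$ is tame, because $\|A_w\|\le R$ and its rows and columns are continuous in
$\ell^2(\Z)$. Since $A_w^*A_w\ge r^2I$, the identity $X^{-1}-Y^{-1}=X^{-1}(Y-X)Y^{-1}$ shows that
$(A_w^*A_w)^{-1}$ is tame. Hence so are
\[
  L_w:=(A_w^*A_w)^{-1}A_w^*,\qquad B=L_wA_{w+z},\qquad B^{-1}=L_{w+z}A_w .
\]
From \eqref{eq:B} we get $[Q,A_{w+z}]=[Q,A_w]B+A_w[Q,B]$. Multiplying from the left by $L_{w+z}$
yields
\[
  B^{-1}QB-Q=B^{-1}[Q,B]=L_{w+z}\big([Q,A_{w+z}]-[Q,A_w]B\big).
\]
By Lemma~\ref{lem:HS}, it follows that $B^{-1}QB$ is norm continuous on $\R^2\times\Inv$.

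Now fix $(w_0,z_0)\in\R^2\times\Inv$, and put $B_0:=B(w_0,z_0)$ and $X:=BB_0^{-1}$. As
$(w,z)\to(w_0,z_0)$, the norm $\|X^{-1}\|$ stays bounded, while
\[
  [Q,X]=B\,\big(B^{-1}QB-B_0^{-1}QB_0\big)\,B_0^{-1}\longrightarrow0\quad\text{in norm}.
\]
The operator $Y:=QXQ+(I-Q)X(I-Q)$ commutes with $Q$, and $X-Y=(2Q-I)[Q,X]$. So for $(w,z)$ close
to $(w_0,z_0)$ we have $\|X-Y\|<\|X^{-1}\|^{-1}$, and the segment from $X$ to $Y$ consists of
invertible elements of $\calA$. By (I1)--(I3),
\[
  \ind B-\ind B_0=\ind X=\ind Y=0 .
\]
This proves \eqref{eq:locconst}, and with it the theorem.
\end{proof}

\end{document}
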